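\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\zG}{\mathsf{G}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Mh}{\widehat{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Which Galilean Spacetimes Are Null Reductions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which homogeneous Galilean spacetimes with a full set of boosts
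are null reductions of a Lorentzian manifold carrying their symmetries. The
dimension is arbitrary, and neither spatial isotropy nor reductivity is
assumed. With two or more spatial dimensions, the Lorentzian manifold is forced
to be locally a homogeneous plane wave or a Schr\"odinger spacetime. The
exceptional family of isotropic three-dimensional Galilean spacetimes admits no
such description. We also deduce the conjecture of Greenwood and Leistner on
reductive Lorentzian homogeneous spaces with indecomposable isotropy.
\end{abstract}

\section{Motivation and introduction}

Homogeneous Galilean spacetimes are the non-relativistic counterparts of
Minkowski and (anti) de~Sitter space. The spatially isotropic ones were
classified in~\cite{FP}, following Bacry and L\'evy-Leblond~\cite{BLL}.
Figueroa-O'Farrill, Grassie and Prohazka~\cite{FGP} then showed that, in
dimension $n+1\geq4$, each of them is the null reduction of a homogeneous
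pp-wave. Their proof works through the list. It does not say which property of
a Galilean spacetime makes it a null reduction, or whether another Lorentzian
geometry would serve equally well. There are three reasons to ask.

\emph{Anisotropy.} The classification of kinematical spacetimes is now being
extended beyond spatial isotropy, starting with the Lie algebras in which
$\so(n)$ is broken to $\so(n-1)$~\cite{FL}. One would like a criterion which
needs no rotations at all.

\emph{Low dimensions.} In dimension three there is an extra two-parameter
family $\mathsf{S12}_{\gamma,\chi}$ of isotropic Galilean spacetimes. The
problem of finding null reductions, as posed in~\cite[Section~6]{FGPbms},
includes this family, but~\cite{FGP} does not cover it.

\emph{Lorentzian rigidity.} Galilean boosts lift to null rotations, which act
indecomposably. Greenwood and Leistner~\cite{GL} conjectured that a reductive
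Lorentzian homogeneous space of dimension at least four with indecomposable,
non-irreducible isotropy is a plane wave. They proved this when the hypothesis
is imposed on the holonomy of the canonical connection, which can be smaller
than the isotropy. In dimension four, the case of null rotation isotropy is
part of the recent analysis of Garc\'ia-R\'io et al.~\cite[Section~6]{GGRV}.

Null reduction goes back to Eisenhart~\cite{Eis}. It was formulated for
parallel vector fields by Duval, Burdet, K\"unzle and Perrin~\cite{DBKP}, for
Killing vector fields by Julia and Nicolai~\cite{JN}, and more generally by
Bekaert and Morand~\cite{BM}. Gibbons and Patricot~\cite{GP} applied it to the
Newton--Hooke spacetimes. The torsional isotropic spacetimes were related
in~\cite{FGV} to the damped oscillator, whose Eisenhart lift had been studied
in~\cite{CDGH}. Morand~\cite{Mor} later classified the extensions of isotropic
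kinematical Klein pairs by a scalar ideal. Newton--Cartan geometries on cosets
of particular non-relativistic groups were constructed in~\cite{GHKO}.

We need some terminology. A \emph{homogeneous Galilean spacetime} is a
connected manifold $M$ of dimension $n+1\geq2$, with clock one-form $\tau$ and
spatial cometric $\psi$, on which a finite-dimensional Lie algebra $\g$ acts
faithfully and transitively by vector fields $\xi_X$ preserving $\tau$ and
$\psi$. Our convention is $[\xi_X,\xi_Y]=-\xi_{[X,Y]}$. Locally $M$ is
determined by its Klein pair $(\g,\h)$, where $\h$ is the stabiliser of an
arbitrary origin $o$, and by the values of $\tau$ and $\psi$ at $o$. We ignore
constant rescalings of $\tau$, of $\psi$ and of Lorentzian metrics.

The space $E=\ker\tau_o\subset\g/\h$ is Euclidean, and the linear isotropy
representation maps $\h$ to $\so(E)\ltimes E$. Here $u\in E$ acts on $\g/\h$ as
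the boost $Y\mapsto\tau(Y)u$. We call $M$ \emph{boost-invariant} if the image
of $\h$ contains all boosts, and \emph{of first order} if the representation is
faithful. The second condition can fail, as it does when uniform accelerations
are added to the Galilei algebra.

A \emph{lift} of $M$ is a connected Lorentzian manifold $(\Mh,g)$ of dimension
$n+2$ with a submersion $\pi$ onto an open subset of $M$, such that
\begin{enumerate}
\item[(L1)] $\pi_*g^{-1}=\psi$ at every point, and
\item[(L2)] every $\xi_X$ is the projection of a Killing vector field of $g$.
\end{enumerate}
We write $\tau$ also for $\pi^*\tau$. By (L1), the vector field
$\zeta=\tau^\sharp$ is null and tangent to the fibres, and reduction along it
returns exactly $(\tau,\psi)$. The pp-waves of~\cite{FGP} are lifts in this
sense. We do not assume that $\Mh$ is homogeneous, or that any multiple of
$\zeta$ is Killing.

Table~\ref{tab:pairs} lists the Klein pairs which will occur. In each of them
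$\g$ is spanned by a subalgebra $\fk\subset\so(E)$, possibly zero, by boosts
$B_u$ and translations $P_u$ for $u\in E$, and by $H$ with $\tau(H)=1$. The
stabiliser is spanned by $\fk$ and the boosts, and $P_u$ represents
$u\in\g/\h$. The vectors annihilated by $\fk$ form the subspace $E^{\fk}$.

\begin{table}[ht]
\centering
\caption{Boost-invariant Galilean spacetimes of first order. Both families also
have the brackets of $\fk$ and $[J,B_u]=B_{Ju}$, $[J,P_u]=P_{Ju}$,
$[B_u,H]=P_u$, for $J\in\fk$.}
\label{tab:pairs}
\medskip
\begin{tabular}{lll}
\toprule
Spacetime & Further nonzero brackets & Data\\
\midrule
$\zG(\alpha,\beta,\fk,\phi)$ & $[H,P_u]=B_{\alpha u}+P_{\beta u}$
 & $\alpha,\beta\in\operatorname{End}E$ commuting with $\fk$\\
 & $[J,H]=B_{\phi(J)}$ & $\phi\colon\fk/[\fk,\fk]\to E^{\fk}$ linear\\
\midrule
$\Sch(\fk)$ & $[P_u,H]=a(u)H$ & $a\in E^*$ nonzero and $\fk$-invariant\\
 & $[B_u,P_w]=\frac12\big(a(u)B_w+a(w)B_u\big)$ & \\
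 & $[P_u,P_w]=\frac12\big(a(u)P_w-a(w)P_u\big)$ & \\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $M$ be a boost-invariant homogeneous Galilean spacetime of dimension
$n+1\geq2$.
\begin{enumerate}
\item[(a)] If $M$ is of first order, it is locally some
$\zG(\alpha,\beta,\fk,\phi)$ when $\dd\tau=0$, and some $\Sch(\fk)$ when
$\dd\tau\neq0$.
\item[(b)] $M$ has a lift if and only if it is locally either $\Sch(\fk)$, or
$\zG(\alpha,\beta,\fk,\phi)$ with
\begin{equation}\label{eq:crit}
\phi=0,\qquad \beta=\lambda+F,\qquad \alpha=S+\tfrac12\lambda F,
\end{equation}
where $\lambda\in\RR$, $F$ is skew-symmetric and $S$ is symmetric.
\item[(c)] When \eqref{eq:crit} holds, a lift is given by the homogeneous plane
wave
\begin{equation}\label{eq:wave}
g=\dd x\cdot\dd x+(Fx\cdot\dd x)\,\dd t-(x\cdot Sx)\,\dd t^2
 -2\ee^{-\lambda t}\dd t\,\dd v,\qquad x\in E.
\end{equation}
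Lifts of $\Sch(\fk)$ are given, for every $\sigma\in\RR$, by the Schr\"odinger
spacetimes
\begin{equation}\label{eq:sch}
g=\frac{\dd x\cdot\dd x-2\,\dd t\,\dd v-|x|^2\dd t^2}{r^2}
 +\sigma\frac{\dd t^2}{r^4},\qquad x=(r,y)\in\RR_{>0}\times\RR^{n-1}.
\end{equation}
For $n\geq2$, every lift of $M$ is locally isometric to one of those just
assigned to it.
\end{enumerate}
\end{theorem}

The result of~\cite{FGP} is the existence statement for $\fk=\so(n)$ and
$n\geq3$. In that case $\alpha$ and $\beta$ are scalars and \eqref{eq:crit} is
automatic. Without rotations, the pairs $(\alpha,\beta)$ form a space of
dimension $2n^2$, and those which lift form a submanifold of dimension $n^2+1$.
We will see that they account for all homogeneous plane waves, and that no
$\mathsf{S12}_{\gamma,\chi}$ is among them. The metrics themselves are
known~\cite{BO,Son,BMcG,BHR}. What is new is the classification, the criterion
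and the absence of other lifts.

The last of these has a purely Lorentzian consequence. Recall that a group of
Lorentz transformations is \emph{indecomposable} if it preserves no proper
nonzero nondegenerate subspace.

\begin{theorem}\label{thm:lor}
Let $\mathcal G/\mathcal H$ be a connected homogeneous Lorentzian manifold of
dimension at least three, with indecomposable linear isotropy group. Then it
has constant curvature, or it is locally isometric to \eqref{eq:wave} or
\eqref{eq:sch}. If moreover it is reductive, its dimension is at least four and
its isotropy is not irreducible, then its universal cover is a plane wave.
\end{theorem}

The second statement settles the conjecture of~\cite{GL}, with the passage to
the universal cover that their theorem also makes. The group $\mathcal H$ need
not be connected.

We classify the Klein pairs in Section~\ref{sec:pairs} and realise them by
vector fields in Section~\ref{sec:fields}. In Section~\ref{sec:killing} we show
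that only spacetimes of first order can lift, and we produce a null Killing
vector on the lift. The proof of Theorem~\ref{thm:main} is completed in
Section~\ref{sec:red}. Section~\ref{sec:curv} records the curvature of the
lifts, Section~\ref{sec:S12} treats $\mathsf{S12}_{\gamma,\chi}$, and
Section~\ref{sec:lor} proves Theorem~\ref{thm:lor}. We conclude in
Section~\ref{sec:conc}. Appendix~\ref{app} shows that the reductions are
global.

\section{Galilean Klein pairs with boosts}\label{sec:pairs}

In this section we prove Theorem~\ref{thm:main}(a), so $M$ is boost-invariant
and of first order. The boosts $B_u$ then span an abelian ideal $\fb$ of $\h$,
and $\h=\fk\ltimes\fb$ with $\fk\subset\so(E)$ and $[J,B_u]=B_{Ju}$. We will
adjust the choice of the complement $\fk$ as we go.

\subsection{The brackets modulo boosts}\label{sec:common}

Let $\omega$ be an $\h$-invariant two-form on $\g/\h$. Invariance under $B_u$,
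evaluated on a vector with $\tau=1$ and on $w\in E$, gives $\omega(u,w)=0$.
This applies in particular to $\omega(X,Y)=\tau([X,Y])$, where we view $\tau$
as an element of $\g^*$. Hence $\fs=\ker\tau\subset\g$ is a subalgebra. It acts
on the line $\g/\fs$ through a character $a$:
\[
\tau([X,Y])=a(X)\tau(Y),\qquad X\in\fs,\quad Y\in\g.
\]
Since $a$ vanishes on $\h$ and on $[\fs,\fs]$, it is a $\fk$-invariant element
of $E^*$. It is zero precisely when $\dd\tau=0$.

Next we show that $\fb$ is an ideal of $\fs$. Fix $B\in\fb$. For $X\in\fs$ we
have $[B,X]\in\h$, and we let $L_X\in\so(E)$ be its action on $E=\fs/\h$. This
vanishes for $X\in\h$, so $L$ is defined on $E$. For $X,Y\in\fs$,
\[
[[B,X],Y]-[[B,Y],X]=[B,[X,Y]]\in\h,
\]
and therefore $L_uw=L_wu$. The tensor $(L_uw)\cdot w'$ is thus symmetric in
$u,w$ and skew in $w,w'$. As in the uniqueness of the Levi-Civita connection,
it must vanish. So $[B,X]\in\fb$.

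Choose any $H$ with $\tau(H)=1$ and put $P_u=[B_u,H]$, which represents
$u\in E$. Write $[B_u,P_w]=B_{u*w}$. The product $*$ is symmetric, because
$[[B_u,B_w],H]=0$. For $X\in\fs$ we have $[X,H]\in a(X)H+\fs$, so the Jacobi
identity gives
\begin{equation}\label{eq:XP}
[X,P_w]\equiv[[X,B_w],H]+a(X)P_w \pmod{\fb}.
\end{equation}
In particular $\fw=\fb\oplus\{P_u\mid u\in E\}$ is an ideal of $\fs$. It does
not depend on $H$. For $X=P_u$, equation~\eqref{eq:XP} reads
$[P_u,P_w]\equiv a(u)P_w-P_{u*w}$, and the symmetric part of this determines
$*$. We obtain
\begin{gather}
[B_u,P_w]=\tfrac12\big(a(u)B_w+a(w)B_u\big),\label{eq:BP}\\
[P_u,P_w]\equiv\tfrac12\big(a(u)P_w-a(w)P_u\big),\qquad
[J,P_u]\equiv P_{Ju}\pmod{\fb}.\label{eq:PP}
\end{gather}
These relations hold for every choice of $H$ and $\fk$. One case of
\eqref{eq:BP} will be needed later:
\begin{equation}\label{eq:BBH}
[B_u,[B_u,H]]=a(u)B_u.
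\end{equation}

\subsection{Closed clock one-form}

Let $a=0$. Then $\fs$ is an ideal of $\g$. We have $[\fb,\fw]=0$ and
$[\fw,\fw]\subset\fb$, so $\fw$ is a nilpotent ideal of $\fs$. An element of
$\fs$ outside $\fw$ acts on $\fb$ by a nonzero skew-symmetric map, which is not
nilpotent. Hence $\fw$ is the nilradical of $\fs$, and it is preserved by the
derivation $\ad_H$. Bracketing $[B_u,P_w]=0$ with $H$ now gives
\[
[P_u,P_w]=-[B_u,[P_w,H]]=0.
\]
So $\fw$ is an abelian ideal of $\g$.

The trace form of the representation of $\g/\fw$ on $\fw$ is invariant. On the
ideal $\fs/\fw\cong\fk$ it equals $2\tr(JJ')$, by \eqref{eq:PP}, and this is
negative definite. The orthogonal complement of that ideal is therefore a
complementary ideal. Choosing $H$ to project into it, we get
$[\fk,H]\subset\fw$. It follows that $[J,P_u]=P_{Ju}$ exactly, so that
$\fw\cong E\oplus E$ as a $\fk$-module.

The map $J\mapsto[J,H]$ is a one-cocycle of $\fk$ with values in $\fw$. On the
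orthogonal complement of the invariants $\fw^{\fk}$, the Casimir operator of
$\fk$ is definite and hence invertible. By Whitehead's argument, the component
of the cocycle in that complement is a coboundary. We remove it by adding an
element of $\fw$ to $H$, which does not change $P_u$. What remains is
\[
[J,H]=B_{\phi(J)}+P_{\phi'(J)},
\]
where $\phi,\phi'\colon\fk\to E^{\fk}$ vanish on $[\fk,\fk]$. The map
$J\mapsto J-B_{\phi'(J)}$ is another embedding of the Lie algebra $\fk$ in
$\h$, and using it removes $\phi'$.

Finally, we define $\alpha$ and $\beta$ by $[H,P_u]=B_{\alpha u}+P_{\beta u}$.
They commute with $\fk$, because $\ad_J$ and $\ad_H$ commute on $\fw$. This is
$\zG(\alpha,\beta,\fk,\phi)$.

\subsection{Non-closed clock one-form}

Let $a\neq0$. Put $U=\ker a\subset E$ and let $u_0\perp U$ satisfy $a(u_0)=2$.
Then $\fk$ annihilates $u_0$. By \eqref{eq:BP} and \eqref{eq:PP}, the
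derivation $\ad_{P_{u_0}}$ preserves the flag
$\fb\subset\h\subset\fs\subset\g$. Its eigenvalues are as follows:
\begin{itemize}
\item on $\fb$, they are $-2$ on $B_{u_0}$ and $-1$ on $B_u$ for $u\in U$;
\item on $\h/\fb$, the only one is $0$;
\item on $\fs/\h=E$, they are $0$ on $u_0$ and $1$ on $U$;
\item on $\g/\fs$, the only one is $2$.
\end{itemize}
Its generalised eigenspaces give a Lie algebra grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$. Here $\fb=\g_{-2}\oplus\g_{-1}$ and
$\h=\fb\oplus(\h\cap\g_0)$, while $\g_2$ is a line complementary to $\fs$.

We now choose $\fk=\h\cap\g_0$ and $H\in\g_2$, and redefine $P_u=[B_u,H]$
accordingly. Then $P_{u_0}\in\g_0$, and $P_u\in\g_1$ for $u\in U$. Both sides
of the congruences \eqref{eq:PP} lie in non-negative degrees, so they are
equalities. The brackets $[J,H]$ and $[P_u,H]$ lie in $\g_2$, so they are
determined by $\tau$ and equal $0$ and $a(u)H$, respectively. This is
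$\Sch(\fk)$. The length of $a$ can be fixed by rescaling $\psi$, so $\fk$ is
the only remaining datum. Theorem~\ref{thm:main}(a) is proved.

\section{The Galilean structures and the fundamental vector fields}
\label{sec:fields}

We now realise every pair in Table~\ref{tab:pairs}. In each case we choose a
symmetric tensor $\eta$ whose restriction to $\ker\tau$ is the spatial metric.
A vector field $\xi$ preserving $\tau$ preserves $\psi$ if and only if
\begin{equation}\label{eq:theta}
\eL_\xi\eta=2\tau\,\theta_\xi
\end{equation}
for some one-form $\theta_\xi$, the product being symmetric. We write
$\partial$ for the gradient in $x$.

For $\zG(\alpha,\beta,\fk,\phi)$ we take $M=\RR\times E$, with $\tau=\dd t$ and
$\eta=\dd x\cdot\dd x$. Let $\Phi(t)$ be the matrix solution of
\begin{equation}\label{eq:ode}
\ddot f+\beta\dot f+\alpha f=0
\end{equation}
with $\Phi(0)=0$ and $\dot\Phi(0)=1$. Its Laplace transform is
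$(s^2+\beta s+\alpha)^{-1}$, so it also satisfies
$\ddot\Phi+\dot\Phi\beta+\Phi\alpha=0$ and commutes with $\fk$. With these two
facts, the brackets of the table follow for
\[
\xi_H=\partial_t,\qquad \xi_{B_u}=\Phi u\cdot\partial,\qquad
\xi_{P_u}=\dot\Phi u\cdot\partial,\qquad
\xi_J=(Jx+\varphi_J)\cdot\partial,
\]
where $\varphi_J(t)=\int_0^t\Phi(t')\phi(J)\,\dd t'$. The boosts and
translations together are the fields $f\cdot\partial$ with $f$ an arbitrary
solution of \eqref{eq:ode}, whereas
\begin{equation}\label{eq:varphi}
\ddot\varphi_J+\beta\dot\varphi_J+\alpha\varphi_J=\phi(J).
\end{equation}
We have $\theta_\xi=0$ for $\xi=\partial_t$, and $\theta_\xi=\dot f\cdot\dd x$
for $\xi=(Jx+f(t))\cdot\partial$ with any function $f$. When $\phi=0$, the span
of $H$ and the $P_u$ is a reductive complement. Its canonical connection has
torsion given by $\beta$ and curvature given by $\alpha$.

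For $\Sch(\fk)$ we take coordinates $t\in\RR$ and
$x=(r,y)\in\RR_{>0}\times U$, with $\tau=r^{-2}\dd t$ and
$\eta=r^{-2}\dd x\cdot\dd x$. The vector fields are
\begin{equation}\label{eq:schfields}
\xi_q=q\,\partial_t+\tfrac12\dot q\,x\cdot\partial,\qquad
\xi_f=f\cdot\partial,\qquad \xi_J=Jx\cdot\partial,
\end{equation}
where $q(t)$ is real with $\dddot q+4\dot q=0$, and $f(t)$ is $U$-valued with
$\ddot f+f=0$. They preserve $\tau$ and satisfy \eqref{eq:theta} with
$\theta_\xi=\frac12\ddot q\,x\cdot\dd x$, $\dot f\cdot\dd x$ and $0$,
respectively. The brackets
\[
[\xi_{q_1},\xi_{q_2}]=\xi_{q_1\dot q_2-q_2\dot q_1},\qquad
[\xi_q,\xi_f]=\big(q\dot f-\tfrac12\dot qf\big)\cdot\partial
\]
show that they span $(\mathfrak{sl}(2,\RR)\oplus\fk)\ltimes(\RR^2\otimes U)$.
For $\fk=\so(U)$ this is the centreless Schr\"odinger algebra. The stabiliser
of $(t,r,y)=(0,1,0)$ is spanned by $\fk$ and the fields with $q=\sin^2t$ or
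$f=u\sin t$, and the latter act as the $n$ boosts. Since $\dd\tau\neq0$,
Section~\ref{sec:pairs} identifies this spacetime as $\Sch(\fk)$.

\section{The null Killing vector}\label{sec:killing}

In the torsional examples of~\cite{FGP} the invariant vector field $\zeta$ is
not Killing, but a multiple of it is. We now show that the boosts force this to
happen.

\subsection{Null rotations}

Let $\zeta\neq0$ be a null vector in a Lorentzian vector space $V$ of dimension
$n+2\geq3$. Put $\tau=g(\zeta,-)$ and $E=\zeta^\perp/\RR\zeta$. The stabiliser
of $\zeta$ in $\so(V)$ is $\so(E)\ltimes E$, and it acts faithfully on
$V/\RR\zeta$. The boost by $u\in E$ is induced by the null rotation $N_u$,
where
\begin{equation}\label{eq:N}
N_uX=\tau(X)u-g(u,X)\zeta,\qquad N_uN_wX=-(u\cdot w)\,\tau(X)\zeta.
\end{equation}
In the first formula any representative of $u$ in $\zeta^\perp$ may be used.

\begin{lemma}
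Let $\zeta$ be a nowhere-vanishing null vector field on a connected Lorentzian
manifold of dimension at least three. Suppose that $\zeta$ is preserved by a
transitive Lie algebra of Killing fields whose linear isotropy contains every
$N_u$. Then $\imath_\zeta\dd\tau=0$, and locally some nowhere-vanishing
multiple of $\zeta$ is Killing.
\end{lemma}

The proof begins with the isotropy invariance of $\nabla\zeta$. This is also
used in~\cite[Proposition~3.1]{GGRV}, in dimension four, where an additional
rotation excludes the two-form $\omega$ below.

\begin{proof}
By \eqref{eq:N}, the identity, the $N_u$ and $\tau(-)\zeta$ span a commutative
algebra for which any $X$ with $\tau(X)\neq0$ is a cyclic vector. Such an
algebra is its own commutant, so it contains the invariant endomorphism
$\nabla\zeta$. The coefficient of the identity is zero, because
$g(\nabla_X\zeta,\zeta)=0$. Thus
\[
\nabla\tau=b\,\tau\otimes\tau+\omega,\qquad \omega(X,Y)=g(CX,Y),
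\]
where at each point $C=N_u$ for some $u$. By transitivity, $b$ and $k=|u|^2$
are constants. We have $\dd\tau=2\omega$, $\imath_\zeta\omega=0$ and
$\tau\wedge\omega=0$. We claim that $bk=0$.

Write $R(X,Y,W,W')=g(R(X,Y)W,W')$, with
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Ricci identity gives
\begin{align*}
R(X,Y,\zeta,W)={}&b\big(2\omega(X,Y)\tau(W)+\tau(Y)\omega(X,W)
 -\tau(X)\omega(Y,W)\big)\\
&+(\nabla_X\omega)(Y,W)-(\nabla_Y\omega)(X,W).
\end{align*}
Using $\tau\wedge\omega=0$ in the first line and $\dd\omega=0$ in the second,
this becomes
\begin{equation}\label{eq:ricci}
R(X,Y,\zeta,W)=3b\,\tau(W)\omega(X,Y)-(\nabla_W\omega)(X,Y).
\end{equation}
Next we differentiate $g(CX,CX)=k\,\tau(X)^2$ along the geodesic with velocity
$X$, and find $(\nabla_X\omega)(X,CX)=bk\,\tau(X)^3$. Setting $Y=CX$ and $W=X$
in \eqref{eq:ricci} therefore yields
\[
R(X,CX,\zeta,X)=2bk\,\tau(X)^3.
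\]
On the other hand, $C$ belongs to the linear isotropy algebra, so it
annihilates $R$. Evaluating $C\cdot R=0$ on $(X,CX,CX,X)$ and using the
symmetries of $R$, we obtain
\[
0=R(X,CX,C^2X,X)=-k\,\tau(X)R(X,CX,\zeta,X)=-2bk^2\tau(X)^4.
\]
This proves the claim. If $b=0$, then $\zeta$ is Killing. If $k=0$, then
$\omega=0$, so locally $\tau=\dd t$ and $\ee^{-bt}\zeta$ is parallel.
\end{proof}

\subsection{Application to lifts}\label{sec:apply}

Let $\Mh$ be a lift of a boost-invariant $M$. Fix $p\in\Mh$ and take
$o=\pi(p)$. Let $\hat\g$ consist of the Killing fields which project to
fundamental vector fields. We give it the opposite of the vector field bracket,
so that $\hat\g\to\g$ is a surjective homomorphism. Its elements preserve
$\tau$ and hence $\zeta$. A Killing field is determined by its one-jet at a
point, and the stabiliser of $\zeta_p$ acts faithfully on $T_oM$. So the
following holds on any connected neighbourhood of $p$:
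\begin{enumerate}
\item[($*$)] a Killing field which vanishes at $p$, and projects to some
$\xi_X$ with zero linearisation at $o$, is zero.
\end{enumerate}

We first show that \emph{$M$ is of first order}. Suppose that $0\neq X\in\h$
has zero linearisation, and lift it to $\hat X\in\hat\g$. The field $\xi_X$ is
analytic in exponential coordinates, so it vanishes on no open set. By ($*$),
$\hat X_p$ is then a nonzero multiple of $\zeta_p$, and $\hat\g$ is transitive
near $p$. Take an element of $\h$ acting as the boost by $u$, lift it, and
subtract a multiple of $\hat X$ so that the result vanishes at $p$. Its
linearisation is then $N_u$. The Lemma now provides a vertical Killing field
$Z$ near $p$, which we scale so that $Z_p=\hat X_p$. By ($*$) we have
$\hat X=Z$ near $p$. Hence $\xi_X$ vanishes near $o$, a contradiction.

Secondly, \emph{if $n\geq2$, there is a vertical Killing field $Z$ with
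$Z_p\neq0$}. The lifts of the boosts take values at $p$ in the line
$\RR\zeta_p$. Since $n\geq2$, some $B_u\neq0$ has a lift $\hat B$ vanishing at
$p$. Let $\hat H$ be a lift of $H$ and put
\[
Z=[\hat B,[\hat B,\hat H]]-a(u)\hat B.
\]
This Killing field projects to zero by \eqref{eq:BBH}, and
$Z_p=N_u^2\hat H_p=-|u|^2\zeta_p\neq0$.

\section{The null reductions}\label{sec:red}

We now find all lifts of the spacetimes in Table~\ref{tab:pairs} which locally
have a nowhere-vanishing vertical Killing field. By Section~\ref{sec:apply},
these are all the lifts when $n\geq2$. For $n=1$, condition \eqref{eq:crit}
always holds, and the necessity in Theorem~\ref{thm:main}(b) is already
established.

\subsection{The lifting equation}

Choose local coordinates in which the vertical Killing field is $\partial_v$.
Condition (L1) says that $\partial_v^\perp=\ker\tau$ and that $g$ and $\eta$
agree on this hyperplane. Hence
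\[
g=\eta-2\rho\,\tau\,(\dd v-A),
\]
where $\rho$ is a nowhere-vanishing function and $A$ is a one-form, both on
$M$. Redefining $v$ multiplies $\rho$ by a constant or changes $A$ by an exact
form. Put $\Omega=\dd A$ and, for a fundamental vector field $\xi$, put
$\ell_\xi=\rho^{-1}\xi(\rho)$. By \eqref{eq:theta}, the field
$\xi+h\,\partial_v$ is Killing if and only if
\begin{equation}\label{eq:dh}
\dd h=\rho^{-1}\theta_\xi+\eL_\xi A-\ell_\xi(\dd v-A).
\end{equation}
A local solution $h$ exists if and only if the right-hand side is closed.
Separating the terms which contain $\dd v$, this means that $\ell_\xi$ is
constant and
\begin{equation}\label{eq:lift}
\eL_\xi\Omega+\ell_\xi\Omega+\dd\big(\rho^{-1}\theta_\xi\big)=0.
\end{equation}
Being constant, $\ell$ vanishes on $\h$, as we see by evaluating at $o$. It
also vanishes on $[\g,\g]$, since
$\ell_{[\xi,\xi']}=\xi(\ell_{\xi'})-\xi'(\ell_\xi)$.

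\subsection{Reduction of plane waves}

Consider $\zG(\alpha,\beta,\fk,\phi)$. Here $\ell$ vanishes on $\fk$, $B_u$ and
$P_u$, so we may take $\rho=\ee^{-\lambda t}$ with $\lambda$ constant. For
$\xi=\partial_t$, equation~\eqref{eq:lift} says that
$\eL_{\partial_t}\Omega=\lambda\Omega$. Therefore
\[
\Omega=\ee^{\lambda t}\big({-\tfrac12}F_{ij}(x)\,\dd x^i\wedge\dd x^j
 +K_i(x)\,\dd x^i\wedge\dd t\big),
\]
with $F$ skew-symmetric. For $\xi=f(t)\cdot\partial$, the left-hand side of
\eqref{eq:lift} is $\ee^{\lambda t}$ times
\begin{equation}\label{eq:lhs}
-\tfrac12(f\cdot\partial)F_{ij}\,\dd x^i\wedge\dd x^j
+\big((f\cdot\partial)K-\ddot f-(\lambda+F)\dot f\big)_i\,\dd x^i\wedge\dd t.
\end{equation}
This must vanish for all solutions of \eqref{eq:ode}, whose values and first
derivatives at a given time are arbitrary. Hence $F$ is constant,
$\beta=\lambda+F$, and $K=c-\alpha x$ for a constant vector $c$. It follows
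that
\[
\dd\Omega=\ee^{\lambda t}\big(\alpha-\tfrac12\lambda F\big)_{ij}\,
 \dd x^i\wedge\dd x^j\wedge\dd t.
\]
Since $\Omega$ is closed, $S=\alpha-\frac12\lambda F$ is symmetric.

It remains to impose \eqref{eq:lift} for $\xi_J$. As $J$ commutes with $\alpha$
and $F$, the part $Jx\cdot\partial$ contributes
$-\ee^{\lambda t}(Jc)_i\,\dd x^i\wedge\dd t$. By \eqref{eq:lhs} and
\eqref{eq:varphi}, the part $\varphi_J\cdot\partial$ contributes
$-\ee^{\lambda t}\phi(J)_i\,\dd x^i\wedge\dd t$. So $Jc+\phi(J)=0$. Now
$\phi(J)$ lies in $E^{\fk}$ and $Jc$ is orthogonal to $E^{\fk}$. Hence $\phi=0$
and $c\in E^{\fk}$, and \eqref{eq:crit} is necessary.

A potential for $\Omega$ is
\[
A=\ee^{\lambda t}\big(\tfrac12Fx\cdot\dd x
 +(c\cdot x-\tfrac12x\cdot Sx)\,\dd t\big),
\]
so the metric is \eqref{eq:wave} plus $2(c\cdot x)\,\dd t^2$. The extra term
does not affect the local isometry class. Indeed, the substitution
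$x\mapsto x+x_0(t)$ preserves the form of the metric, with the same $\rho$ and
$F$, and changes $K$ by $-(\ddot x_0+\beta\dot x_0+\alpha x_0)$. A suitable
$x_0$, followed by a shift of $v$, removes $c$.

Conversely, suppose that \eqref{eq:crit} holds and take $c=0$. Then
\eqref{eq:dh} is solved by the Killing fields
\begin{equation}\label{eq:kv}
\partial_t+\lambda v\,\partial_v,\qquad Jx\cdot\partial,\qquad
f\cdot\partial+\ee^{\lambda t}\big((\dot f+\tfrac12Ff)\cdot x\big)\partial_v,
\end{equation}
where $f$ solves \eqref{eq:ode}. Together with $\xi_Z=\partial_v$ they span a
transitive Lie algebra, in which $[B_u,P_w]=(u\cdot w)Z$ and $[H,Z]=\lambda Z$.
Thus \eqref{eq:wave} is a homogeneous lift. The one-form dual to $\partial_v$
is $-\ee^{-\lambda t}\dd t$, which is closed, so $\partial_v$ is parallel.

For scalar $\alpha$ and $\beta$, the substitution
$v\mapsto v-\frac12\beta\ee^{\beta t}|x|^2$ turns \eqref{eq:wave} into the
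metric of~\cite[Appendix~A]{FGP}. There $E^{\fk}=0$, so the lifts found in that
paper are locally unique up to the choice of fibre coordinate.

\subsection{Reduction of Schr\"odinger spacetimes}

For $\Sch(\fk)$ the derived algebra contains $H$ and all the $P_u$, so we may
take $\rho=1$. With $A_0=-\frac12|x|^2\dd t$, equation~\eqref{eq:dh} for the
fields \eqref{eq:schfields} is solved by
\begin{equation}\label{eq:kvsch}
h_q=\tfrac14\ddot q\,|x|^2,\qquad h_f=\dot f\cdot x,\qquad h_J=0.
\end{equation}
By \eqref{eq:lift}, another $A$ gives a lift if and only if $\dd(A-A_0)$ is
invariant.

We saw in Section~\ref{sec:common} that a boost-invariant two-form vanishes on
$E$. So the two-forms invariant under all $\xi_q$ and $\xi_f$ form a space of
dimension at most $n$, and the forms $r^{-3}\dd t\wedge\dd x^i$ are a basis for
it. The closed ones are the multiples of $2r^{-3}\dd t\wedge\dd r=\dd\tau$,
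which is also invariant under $\fk$. Up to an exact form, therefore,
$A=A_0+\frac12\sigma\tau$ with $\sigma\in\RR$. This gives \eqref{eq:sch}, with
the same Killing fields for every $\sigma$, and completes the proof of
Theorem~\ref{thm:main}.

\section{Curvature tensors}\label{sec:curv}

To bring \eqref{eq:wave} to Brinkmann form, put $z=\ee^{tF/2}x$,
$\dd s=\ee^{-\lambda t}\dd t$ and $Q=S-\frac14F^2$. Then
\[
g=-2\,\dd s\,\dd v+\dd z\cdot\dd z
 -\ee^{2\lambda t}\big(z\cdot\ee^{tF/2}Q\,\ee^{-tF/2}z\big)\dd s^2,
\qquad \operatorname{Ric}=(\tr Q)\,\dd t^2.
\]
For $\lambda=0$ we may take $s=t$. For $\lambda\neq0$ we may take
$s=-\ee^{-\lambda t}/\lambda$, so that $\ee^{2\lambda t}=(\lambda s)^{-2}$.
These are the regular and the singular families of Blau and
O'Loughlin~\cite{BO}, who showed that they locally exhaust the homogeneous
plane waves. Since $F$ and $Q$ are arbitrary, every homogeneous plane wave
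occurs in Theorem~\ref{thm:main}.

The wave is flat if and only if $Q=0$, and conformally flat if and only if $Q$
is a scalar, as it is in~\cite{FGP}. A nonzero traceless $Q$ gives a curved
vacuum solution. So torsional Galilean spacetimes also arise from gravitational
waves with no source.

The metric \eqref{eq:sch} is anti de~Sitter space for $\sigma=0$. Otherwise it
is the Schr\"odinger spacetime with dynamical exponent two~\cite{Son,BMcG}, in
the global coordinates of~\cite{BHR} and with either sign of the deformation.
It is $r^{-2}$ times a pp-wave on which $\Box r=0$ and $|\dd r|^2=1$, so its
scalar curvature is $-(n+1)(n+2)$. In particular, for $n\geq2$ no lift of
$\Sch(\fk)$ is a pp-wave.

\section{Is $\mathsf{S12}_{\gamma,\chi}$ a null reduction?}\label{sec:S12}

The spacetimes $\mathsf{S12}_{\gamma,\chi}$, with $-1\leq\gamma<1$ and
$\chi>0$, are listed in~\cite[Table~1]{FGPbms}. In our notation they have
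$n=2$, $\fk=\so(2)$, $\phi=0$ and
\[
\alpha=\gamma+\chi I,\qquad \beta=1+\gamma+\chi I,
\]
where $I$ is a rotation by a right angle. The condition on $\beta$ in
\eqref{eq:crit} forces $\lambda=1+\gamma$ and $F=\chi I$. The skew-symmetric
part of $\alpha-\frac12\lambda F$ is then
\[
\tfrac12(1-\gamma)\chi I\neq0.
\]
Hence \emph{no $\mathsf{S12}_{\gamma,\chi}$ has a lift}. Its bare Galilean
structure is flat, and so is a reduction of Minkowski space. The obstruction is
to lifting the symmetries, and it persists if we discard the rotation.

All the other Galilean spacetimes of~\cite{FP} have scalar $\alpha$ and
$\beta$, so this family is the only isotropic exception in any dimension. As a
check, the obstruction vanishes exactly on the boundaries $\chi=0$ and
$\gamma=1$. There the family is known to degenerate to the de~Sitter--Galilei
and anti de~Sitter--Galilei families~\cite{FGPbms}, which do lift.

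Allowing homotheties or conformal symmetries, as is common for Eisenhart
lifts~\cite{CDGH,FGV}, does not help. Suppose that (L1) holds only up to a
positive function on $\Mh$, and (L2) only with conformal Killing fields.
Rescale $g$ so that (L1) holds exactly. If
$\eL_{\hat\xi}g^{-1}=\kappa g^{-1}$, then projecting gives
$\kappa\psi=\eL_\xi\psi=0$. So the rescaled metric would be a lift.

\section{Lorentzian spaces with indecomposable isotropy}\label{sec:lor}

We now prove Theorem~\ref{thm:lor}. Let $\mathcal G$ act effectively, let
$(\g',\h')$ be the Klein pair, and put $V=\g'/\h'$, of dimension $n+2$. By a
theorem of Zeghib~\cite{Zeg}, a homogeneous Lorentzian manifold of dimension at
least three with irreducible isotropy has constant curvature. We may therefore
assume that $\mathcal H$ preserves a proper nonzero subspace of $V$. This
subspace is degenerate, so $\mathcal H$ preserves a null line $\RR\zeta$.

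\subsection{Adjoining the null rotations}

The algebra $\h'$ need not contain all the null rotations, so we first enlarge
it. Let $\overline{\mathcal H}$ be the Zariski closure of the linear isotropy
group. It lies in the stabiliser $(\RR^\times\times\mathrm O(E))\ltimes E$ of
the null line. Its unipotent radical is therefore generated by the $N_u$ with
$u$ in some subspace $E_1\subset E$.

By Mostow's theorem~\cite{Mos}, a linear algebraic group in characteristic zero
is the semidirect product of its unipotent radical and a completely reducible
subgroup. In our case the latter preserves a line complementary to
$\zeta^\perp$. This line and the preimage of $E_1$ in $\zeta^\perp$ span an
$\overline{\mathcal H}$-invariant subspace. It contains a timelike vector, so
it is nondegenerate, and indecomposability gives $E_1=E$.

Let $\mathfrak d$ be the Lie algebra of the Zariski closure of
$\operatorname{Ad}\mathcal H$ in $\mathrm{GL}(\g')$. Its image in
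$\mathfrak{gl}(V)$ is the Lie algebra of $\overline{\mathcal H}$. Its elements
are derivations of $\g'$ which preserve $\h'$ and the inner product on $V$.
They integrate to automorphisms of the simply-connected group of $\g'$, and so
define Killing fields on the universal cover $\Mh$ of $\mathcal G/\mathcal H$
which vanish at the origin.

Adjoining these fields to $\g'$, we obtain a transitive algebra $\hat\g$ of
Killing fields whose stabiliser $\hat\h$ preserves $\RR\zeta$ and contains
every $N_u$. If $\m$ is an $\operatorname{Ad}\mathcal H$-invariant complement
of $\h'$, then $\mathfrak d$ preserves $\m$. In that case
$\hat\g=\hat\h\oplus\m$ is again a reductive decomposition.

\subsection{The isotropy rescales the null vector}

Suppose that $\hat\h$ does not annihilate $\zeta$. It then contains an element
$T+J$, where $T$ generates the Lorentz boosts of a timelike plane containing
$\zeta$, and $J$ is a rotation of the orthogonal complement. These commute, and
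they act semisimply on tensors, with real and imaginary eigenvalues
respectively. So an $\hat\h$-invariant tensor is annihilated by $T$.

For $u\neq0$, the elements $T$ and $N_u$ and the opposite null rotation span a
copy of $\mathfrak{sl}(2,\RR)$. The tensor is a highest weight vector of weight
zero for this subalgebra, so it is invariant under it. These subalgebras
generate $\so(V)$. Hence every $\hat\h$-invariant tensor is $\so(V)$-invariant,
and in particular the curvature is constant.

Suppose in addition that the space is reductive and $n\geq2$. The component
$\Lambda^2\m\to\m$ of the bracket vanishes, since $\so(V)$ has no nonzero
invariant tensor of rank three when $\dim V\geq4$. The image of the component
$\Lambda^2\m\to\h'\subset\so(V)$ is an ideal of the simple Lie algebra
$\so(V)$. It preserves a line, so it is zero. Thus $[\m,\m]=0$ and $\Mh$ is a
flat plane wave.

\subsection{The isotropy fixes the null vector}

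Suppose instead that $\hat\h$ annihilates $\zeta$. Then $\zeta$ extends to an
invariant null vector field on $\Mh$, and the Lemma applies. It shows that
$\tau$ and $g^{-1}$ descend to the local space $M$ of orbits of $\zeta$. The
image of $\hat\g$ makes $M$ a boost-invariant homogeneous Galilean spacetime.
An open subset of $\Mh$ is a lift of $M$ with a vertical Killing field. By
Sections~\ref{sec:apply} and~\ref{sec:red}, $M$ is of first order, and the
metric is locally \eqref{eq:wave} if $a=0$ and \eqref{eq:sch} if $a\neq0$.

Finally, let the space be reductive and $n\geq2$. Choose $\hat H\in\m$ with
$\tau(\hat H)=1$ at the origin, and let $\hat B_u\in\hat\h$ act as $N_u$. The
element $[\hat B_u,[\hat B_u,\hat H]]$ lies in $\m$, and its value at the
origin is $-|u|^2\zeta$. It therefore equals $|u|^2\hat Y$ for a fixed
$\hat Y\in\m$. Projecting to $M$ and using \eqref{eq:BBH}, we find
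\[
a(u)B_u=|u|^2Y\qquad\text{for all }u\in E,
\]
where $Y$ is the projection of $\hat Y$. Since $n\geq2$, there is a nonzero $u$
with $a(u)=0$. Hence $Y=0$, and then $a=0$. So $\Mh$ is locally
\eqref{eq:wave}. As it is simply connected, its parallel null vector field is
globally defined. This proves Theorem~\ref{thm:lor}.

\section{Discussion and conclusions}\label{sec:conc}

We have decided, in every dimension, which boost-invariant homogeneous Galilean
spacetimes are null reductions, and for $n\geq2$ we have found all their lifts.
The criterion has a mechanical reading. When \eqref{eq:crit} holds,
equation~\eqref{eq:ode} is the Euler--Lagrange equation of
\[
L=\tfrac12\ee^{\lambda t}\big(|\dot x|^2+\dot x\cdot Fx-x\cdot Sx\big).
\]
This is a matrix version of the Bateman--Caldirola--Kanai Lagrangian used
in~\cite{FGV}, and the conditions on $\alpha$ and $\beta$ are the Helmholtz
conditions for the multiplier $\ee^{\lambda t}$. The damping must be the same
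in all directions, and the non-conservative force must be fixed by the damping
and the Coriolis force. Spatial isotropy hides both conditions when $n\geq3$,
and it is the second which fails for $\mathsf{S12}_{\gamma,\chi}$.

Some questions remain. We have not classified the Klein pairs which are not of
first order, although we have shown that the boost-invariant ones never lift.
For $n=1$ we have classified only the lifts with a vertical Killing field.
Finally, spacetimes with only some of the boosts lie outside
Theorem~\ref{thm:main}. Equation~\eqref{eq:lift} was derived with no assumption
on the isotropy, so it still governs their Killing reductions.

\appendix
\section{Global properties of the reductions}\label{app}

We check here that the vector fields of Sections~\ref{sec:fields}
and~\ref{sec:red} integrate to group actions. Take any linear combination of
them, including $\partial_v$ on the lifts, and follow one of its integral
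curves. The velocity of $t$ is a bounded function of $t$, so $t$ exists for all
values of the parameter. Given $t$, the equation for $x$ is affine with
continuous coefficients. In the Schr\"odinger case its $r$-component is linear
and homogeneous in $r$, so $r$ stays positive. Given $t$ and $x$, the equation
for $v$ is affine, by \eqref{eq:kv} and \eqref{eq:kvsch}. All these vector
fields are therefore complete.

By Palais's theorem~\cite{Pal}, a finite-dimensional Lie algebra of complete
vector fields integrates to an action of its simply-connected group. Here the
orbits are open, so the action is transitive. Each pair in
Table~\ref{tab:pairs} is thus realised by a simply-connected homogeneous space
diffeomorphic to $\RR^{n+1}$. The lifts \eqref{eq:wave} and \eqref{eq:sch} are
homogeneous spaces diffeomorphic to $\RR^{n+2}$, and forgetting $v$ makes each
of them a principal $\RR$-bundle over the whole Galilean spacetime.

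\end{document}
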